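\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Hcc}{\dot{\mathcal H}^1}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\Ab}{A^{\rm b}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Crack-tip autonomy and the size effect]{Crack-tip autonomy and the size effect in vectorial atomistic fracture}
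\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{74A45, 74R10, 70C20, 74G10, 74G60}
\keywords{crystalline solids, fracture, stress intensity factor, size effect, lattice Green's function}

\begin{abstract}
Fracture mechanics postulates that a crack tip is autonomous: the rest of the body acts on it only through the stress intensity factors. We prove this postulate for static cracks in clamped Bravais crystals with vectorial displacements, nonlinear many-body interactions of finite range, and relaxed crack faces. We also determine how it fails at the next order. In a specimen of $L$ lattice spacings, the relative error of Irwin's criterion at a simple fold is $cL^{-1/2}+o(L^{-1/2})$, and we identify $c$. In particular, the standard $K$-test converges in all three fracture modes, but in general no faster than $L^{-1/2}$. The proofs use the discrete geometry corrector of Braun and Buze as the basis of a regularity theory at the tip. This also gives the sharp decay of the lattice Green's function for this class of models.
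\end{abstract}

\maketitle

\section{Introduction}

The use of linear elasticity to predict fracture rests on a postulate that goes back to Irwin and Barenblatt \cite{Irwin,Barenblatt}. If the region of large strain around a crack tip is small, then its state should depend on the shape of the body and on the loads only through the vector $K$ of stress intensity factors. This \emph{autonomy} is the reason why toughness is treated as a material constant. It also underlies the \emph{$K$-test}, in which the outer atoms of a simulation cell are clamped to the singular elastic field and $K$ is raised until the tip loses stability \cite{AC}. It is natural to ask whether autonomy follows from the atomistic force balance, and how large the error is in a body of finite size.

The available rigorous results concern anti-plane displacements of a square lattice with an even nearest-neighbour pair potential. For this model Buze, Hudson and Ortner constructed equilibria with a semi-infinite crack \cite{BHO19}. Under assumptions on the bifurcation diagram, they showed that the critical loads of a $K$-test of radius $L$ converge at the rate $L^{-1+\beta}$ for every $\beta>0$ \cite{BHO20}. A computer-assisted treatment of those assumptions is given in \cite{Qian}, and Braun and Buze found the next term of the far field \cite{BB}.

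Three obstacles to going beyond this model are listed as open problems in \cite[Section~3]{BHO19}. First, the Green's function estimates depend on a reflection that is unavailable for general interactions. Secondly, without mirror symmetry the quadratic part of the stress decays like $1/r$, so that the linear elastic field does not approximate the equilibrium in the energy space. Thirdly, crack faces relax and carry surface stress. All three arise for the opening mode, which is the one of most practical interest.

In this paper we remove these obstacles and answer both questions for clamped specimens. We show that equilibria with a bounded zone of large strain converge, along subsequences, to equilibria of the semi-infinite crack with the $K$ of linear elasticity. Conversely, every stable equilibrium of the semi-infinite crack is attained in this way. Suppose now that the semi-infinite crack loses stability at a simple fold, and normalise the load so that Irwin's criterion predicts failure at $\lambda=1$. We prove that the fold of the specimen lies at
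\begin{equation}\label{eq:law}
\lambda_L=1-\frac{\Xi(K_1,T)}{\Xi(K,0)}\,L^{-1/2}+o(L^{-1/2}).
\end{equation}
Here $T$ is the uniform part of the elastic displacement gradient at the tip. The vector $K_1$ comes from a linear continuum problem driven by the third-order elastic moduli and the surface stress. The linear form $\Xi$ depends on the atomistic core, but not on the specimen. An explicit example shows that the coefficient in \eqref{eq:law} need not vanish even for the $K$-test, so the rate of \cite{BHO20} does not survive the loss of symmetry. Each of the three effects behind \eqref{eq:law} is known in mechanics: see \cite{Rice} for the $T$-stress, \cite{BLF} for the $1/r$ strain, and \cite{TCL} for surface stress.

Our starting point is an idea of Braun and Buze \cite{BB}. They observed that a remote source is felt near the tip through a single lattice function, namely the square-root field plus a \emph{discrete geometry corrector}, multiplied by an amplitude that depends on the source. This is a linear form of autonomy. They derived it from an explicit Green's function, which we do not have. Instead, we show that the corrected square-root fields approximate \emph{every} solution near the tip, and we apply this to the difference between the specimen and the semi-infinite crack. The approximation is proved by the compactness method of Avellaneda and Lin \cite{AL}. Corrected singular functions were used in a similar way by Josien, Raithel and Sch\"affner \cite{JRS} for scalar Dirichlet problems in sectors. In place of the energy space we use fields with bounded energy on each dyadic annulus, which we control by Widman's hole-filling technique \cite{Widman}.

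\medskip
\noindent\textbf{Outline of the paper.} Section~\ref{sec:main} introduces the model and states the results. Section~\ref{sec:ktest} applies them to the $K$-test, and Section~\ref{sec:concl} discusses their scope. The proofs occupy Sections~\ref{sec:tools}--\ref{sec:atom}.

\section{Main results}\label{sec:main}

\subsection{The atomistic model}
Let $\La:=(\Z+\tfrac12)^2$ and $\Gamma_0:=(-\infty,0]\times\{0\}$. After a linear change of the reference variables, this describes any planar Bravais lattice cracked along a lattice direction. Displacements are maps $u\colon\La\to\R^n$, where $n=2$ for in-plane models and $n=3$ for a straight crack front in space.

Fix a finite set $\Rc=-\Rc\subset\Z^2\setminus\{0\}$ containing $e_1$ and $e_2$. A bond from $m$ to $m+\rho$ is \emph{intact} if it does not meet $\Gamma_0$, and $\Rc(m)$ is the set of such $\rho\in\Rc$. The discrete gradient $Du(m)\in(\R^n)^\Rc$ has the entries $u(m+\rho)-u(m)$ for $\rho\in\Rc(m)$, and zero entries otherwise. We write $D^*\sigma$ for the functional $v\mapsto\sum_m\sigma(m)\cdot Dv(m)$, and $\Hcc$ for the space of $v$ with $Dv\in\ell^2$, modulo constants.

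Each site has an energy $V_m\in C^\infty((\R^n)^\Rc)$. With finitely many exceptions, $V_m$ is determined by $\Rc(m)$, and $V$ denotes the bulk energy. No convexity is assumed, so bonds ahead of the tip may break. We call $u$ an \emph{equilibrium} if
\begin{equation}\label{eq:equil}
\delta\E(u)[v]:=\sum_{m\in\La}\nabla V_m(Du(m))\cdot Dv(m)=0
\end{equation}
for all finitely supported $v$. A bounded field $\sA=(\sA_m)$ of symmetric matrices is \emph{stable} if $\sum_m\sA_mDv(m)\cdot Dv(m)\ge c\|Dv\|_{\ell^2}^2$ for some $c>0$ and all such $v$. We call $u$ stable if the field $\nabla^2V_m(Du(m))$ is stable.

We make two assumptions. The first is that the crack faces have a relaxed state.
\begin{itemize}
\item[(A1)] The lattice cleaved along the whole line $x_2=0$ has an equilibrium of the form $s(m_2)$, where $s$ decays exponentially as $|m_2|\to\infty$.
\end{itemize}
From now on displacements are measured from $u_{\rm s}(m):=s(m_2)1_{m_1<0}$. That is, we replace $V_m$ by $V_m(Du_{\rm s}(m)+\cdot)$. The force $\delta\E(0)$ is then exponentially localised at the tip. Its resultant $F\in\R^n$ is the pull of the surface stress.
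\begin{itemize}
\item[(A2)] Some stable field $A$ agrees with $\nabla^2V_m(0)$ at all but finitely many sites.
\end{itemize}

\begin{remark}\label{rem:example}
Assumption (A2) is necessary for the existence of any stable $u$ with $Du\to0$ at infinity. As an example, take the triangular lattice with $n=2$ and a nearest-neighbour pair potential at a nondegenerate minimum. Here $s=0$, and $u=0$ is a stable equilibrium. Indeed, Korn's inequality applies in each half-lattice, and each remaining intact bond lies in an intact triangle with a side in one of the half-lattices.
\end{remark}

We write $B_r(x)$ for discs, $B_r:=B_r(0)$ and $\|g\|_E:=\|g\|_{\ell^2(E\cap\La)}$, and we set
\[
\|g\|_*:=\sup_{r>0}\|g\|_{B_{2r}\setminus B_r}.
\]
The same notation is used with $L^2$ norms for continuum fields. On the lattice, $\|g\|_{\ell^\infty}\le\|g\|_*$.

\subsection{Specimens and autonomy}
Let $W(G):=V((G\rho)_{\rho\in\Rc})$ be the Cauchy--Born energy, with moduli $\C:=\nabla^2W(0)$ and $\DD:=\nabla^3W(0)$. A \emph{test function} is a function on $\R^2\setminus\Gamma_0$ that has bounded support, is smooth up to each face of the crack, and is constant near the tip. A field $U\in H^1(\omega\setminus\Gamma_0)$ is \emph{elastic} in $\omega$ if $\int\C\nabla U:\nabla\varphi=0$ for all test functions supported in $\omega$. Its opening is $[U](r):=U(-r,0^+)-U(-r,0^-)$. The following expansion is classical \cite{Williams,Stroh,CD}. We recall a derivation in Section~\ref{sec:williams}.

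\begin{lemma}\label{lem:williams}
For each $K\in\R^n$ there is exactly one locally elastic field $\psi_K$ that is homogeneous of degree $\frac12$ and has opening $2Kr^{1/2}$. It depends smoothly on $\C$. If $U$ is elastic in $B_1$, then in $B_{1/2}$
\begin{equation}\label{eq:williams}
U=c+\psi_K+Tx+U',\qquad(\C T)e_2=0,
\end{equation}
where $|K|$, $|T|$ and $|x|^{j-3/2}|\nabla^jU'|$, $j\le2$, are bounded by $C\|\nabla U\|_{B_1}$.
\end{lemma}

Let $\Omega$ be a bounded domain that is star-shaped with respect to a disc centred at the tip. We describe a \emph{loading} by its linear elastic response. This is a field $U_0$ of bounded support on $\R^2\setminus\Gamma_0$ that is elastic in $\Omega$ and has bounded gradient outside every neighbourhood of the tip. We denote its coefficients in \eqref{eq:williams} by $K$ and $T$, and put
\[
\hat u_L:=L^{1/2}U_0(\cdot/L),\qquad\Hc_L:=\{v\colon\La\to\R^n\mid v=0\text{ outside }L\Omega\}.
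\]
This scaling keeps $K$ fixed. An \emph{equilibrium of the specimen} is a $u\in\hat u_L+\Hc_L$ that satisfies \eqref{eq:equil} for all $v\in\Hc_L$. Only the values of $U_0$ outside $\Omega$ enter this problem.

\begin{definition}
A \emph{$K$-state} is an equilibrium $\bar u$ of the infinite lattice such that $D\bar u\to0$ at infinity and $\|D(\bar u-\psi_K)\|_*<\infty$.
\end{definition}

\begin{theorem}\label{thm:states}
{\rm(i)} Every equilibrium with $|Du(m)|\lesssim|m|^{-\epsilon}$ for some $\epsilon>0$ is a $K$-state for exactly one $K$.

{\rm(ii)} A stable $K$-state extends to a smooth family of stable $K'$-states for $K'$ near $K$.
\end{theorem}

In the example of Remark~\ref{rem:example}, stable $K$-states therefore exist for all small $K\in\R^2$. The next result is the autonomy of the tip.

\begin{theorem}\label{thm:autonomy}
There is $\eta_0>0$, depending only on the lattice model, with the following property. Fix $\Omega$, $U_0$ and $R_0$. Let $u_L$, $L\to\infty$, be equilibria of the specimen with $|Du_L|\le R_0$ in $B_{R_0}$ and $|Du_L|\le\eta_0$ elsewhere. Then, along a subsequence, $\|Du_L-D\bar u\|_{\ell^\infty}\to0$ for a $K$-state $\bar u$, where $K$ is the stress intensity factor of $U_0$.
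\end{theorem}

In particular, if the lattice has no $K$-state, then no sufficiently large specimen with this $K$ has such an equilibrium. Both theorems are proved in Section~\ref{sec:pf-autonomy}.

\subsection{The size effect}
The first correction to autonomy has a continuum ingredient and a discrete one. The continuum ingredient is the problem
\begin{equation}\label{eq:U1}
\int\big(\C\nabla U_1+\tfrac12\DD[\nabla U_0,\nabla U_0]\big):\nabla\varphi\,dx+F\cdot\varphi(0)=0
\end{equation}
for all test functions supported in $\Omega$, with $U_1=0$ outside $\Omega$.

\begin{lemma}\label{lem:K1}
Problem \eqref{eq:U1} has exactly one solution with $\|\nabla U_1\|_*<\infty$. There are $b,K_1\in\R^n$ such that $[U_1](r)=b+2K_1r^{1/2}+o(r^{1/2})$ as $r\to0$.
\end{lemma}

For the discrete ingredient, let $\Ab:=\nabla^2V(0)$. Call a stable field $\sA$ \emph{admissible} if
\[
\big\||m|^{-1/2}(\sA-\Ab)\big\|_*<\infty.
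\]
The field $A$ is admissible, and so is $\bar A_m:=\nabla^2V_m(D\bar u(m))$ for every stable $K$-state $\bar u$. We put $H:=D^*AD$ and $\bar H:=D^*\bar AD$. For $T$ with $(\C T)e_2=0$ we define the predictor
\[
\hat\Theta_T(m):=Tm+\chi_T(m_2)1_{m_1<0}+\psi'_{K,T}(m).
\]
Here $\chi_T$ is the exponentially decaying function for which $Tm+\chi_T(m_2)$ solves the linearised equations of the cleaved lattice. The field $\psi'_{K,T}$ is the derivative at $t=0$ of the field $\psi_K$ associated with the moduli $\C+t\DD[T]$. It has zero opening.

\begin{prop}[Discrete geometry correctors]\label{prop:corr}
{\rm(i)} For admissible $\sA$ and $k\in\R^n$, the equation $D^*\sA D\Psi_k=0$ has a solution with $\|D(\Psi_k-\psi_k)\|_*\lesssim|k|$.

{\rm(ii)} The function $\chi_T$ exists. For a stable $K$-state, the equation $\bar H\Theta_T=0$ has a solution with $\|D(\Theta_T-\hat\Theta_T)\|_*\lesssim|T|$.

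In both cases, finiteness of the norm determines the solution up to a constant.
\end{prop}

\begin{theorem}\label{thm:stable}
Let $\bar u$ be a stable $K$-state, where $K$ is the stress intensity factor of $U_0$. There is $\eta>0$ such that, for all large $L$, the specimen has exactly one equilibrium $u_L$ with $\|Du_L-D\bar u\|_{\ell^\infty}\le\eta$. It is stable, $\|Du_L-D\bar u\|_{\ell^\infty}\to0$, and for each $m\in\La$
\begin{equation}\label{eq:expansion}
Du_L(m)=D\bar u(m)+L^{-1/2}\big(D\Psi_{K_1}(m)+D\Theta_T(m)\big)+o(L^{-1/2}),
\end{equation}
where $\Psi_{K_1}$ and $\Theta_T$ are the correctors of $\bar H$.
\end{theorem}

We turn to the loss of stability. A $K$-state is \emph{critical} if $\bar H\ge0$ on $\Hcc$, the kernel of $\bar H$ in $\Hcc$ is spanned by a single $\gamma\ne0$, and $\delta^3\E(\bar u)[\gamma,\gamma,\gamma]\ne0$. We shall see that there is then a linear form $\Xi$, unique up to a nonzero factor, such that
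\begin{equation}\label{eq:Xi}
\Xi(k,T)=0\iff\bar Hv=0\text{ for some $v$ with }\|D(v-\psi_k-\hat\Theta_T)\|_*<\infty.
\end{equation}
Criticality together with $\Xi(K,0)\ne0$ is the usual definition of a simple fold; compare \cite{BHO20}.

\begin{theorem}\label{thm:fold}
Let $\bar u$ be a critical $K$-state with $\Xi(K,0)\ne0$, where $K$ is the stress intensity factor of $U_0$. Load the specimen by $\lambda U_0$. There is $\eta>0$ such that, for all large $L$, the equilibria with $\|Du-D\bar u\|_{\ell^\infty}+|\lambda-1|\le\eta$ lie on one smooth curve of equilibria. This curve has exactly one fold, and the load $\lambda_L$ at the fold satisfies \eqref{eq:law}.
\end{theorem}

Theorems~\ref{thm:stable} and~\ref{thm:fold} are proved in Sections~\ref{sec:pf-stable} and~\ref{sec:pf-fold}.

\subsection{Expansion near the tip and the Green's function}
The results above rest on the following linear estimate. For an admissible field define the excess
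\[
E(v,r):=\min_{k\in\R^n}\|D(v-\Psi_k)\|_{B_r}.
\]

\begin{prop}\label{prop:tip}
Let $\sA$ be admissible and $0<\beta<\beta'<1$. Suppose that $D^*\sA Dv=D^*\sigma$ in $B_R$, with $\|\sigma\|_{B_r}\le Sr^\beta$ for $1\le r\le R$. Then, for these $r$,
\begin{equation}\label{eq:excess}
E(v,r)\lesssim(r/R)^{\beta'}E(v,R)+Sr^\beta.
\end{equation}
If also $\|Dv\|_{B_R}\le SR^\beta$ and $\beta\ne\frac12$, then there is $k$ with $|k|\lesssim SR^{\beta-1/2}$ such that
\begin{equation}\label{eq:tip}
\|D(v-\Psi_k)\|_{B_r}\lesssim Sr^\beta\qquad(1\le r\le R).
\end{equation}
For $\beta<\frac12$ one may take $k=0$. The constants depend on $\sA$ only through the bounds in the definitions of stability and admissibility.
\end{prop}

Let $\Gc(m,s)$ be the kernel of $DH^{-1}D^*$, that is, the mixed second difference of the lattice Green's function. Let $d(m,s)$ be the path distance in $\R^2\setminus\Gamma_0$.

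\begin{theorem}\label{thm:green}
For $|m|\le|s|$,
\begin{equation}\label{eq:green}
|\Gc(m,s)|\lesssim(|s|/|m|)^{1/2}\,(1+d(m,s))^{-2}.
\end{equation}
Moreover, for $\delta\in(0,\frac12)$ there are amplitudes $|k(s)|\lesssim|s|^{-3/2}$, one for each column of $\Gc$, such that
\begin{equation}\label{eq:factor}
|\Gc(m,s)-D\Psi_{k(s)}(m)|\lesssim|m|^{-\delta}|s|^{-2+\delta}\qquad\text{for }|m|\le|s|/4.
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:pf-green}. For the scalar nearest-neighbour model, \eqref{eq:green} was obtained in \cite{BHO19} with an arbitrarily small loss in the exponent, which \cite{BHO20} expected to be removable. The factorisation \eqref{eq:factor} is the counterpart of the expansion found for that model in \cite{BB}.

\section{Numerical approximation: the $K$-test}\label{sec:ktest}

The $K$-test is the specimen with $U_0=\psi_K$ near $\overline\Omega$, so that $T=0$. By Theorems~\ref{thm:stable} and~\ref{thm:fold}, it reproduces the stable states and the simple folds of the semi-infinite crack in every mode. Its leading error amounts to replacing $K$ by $K+L^{-1/2}K_1$.

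This is compatible with the observation in \cite{BHO19,BB} that the linear elastic boundary condition is inconsistent in the energy norm. The rescaled error has a limit of order one, in general nonzero, but its energy is spread over the whole cell.

The coefficient can be computed for an opening-mode model in the spirit of \cite{THR}, in which atoms move only vertically. Take $n=1$. Give each horizontal bond the energy $\frac12(u(m+e_1)-u(m))^2$ and each intact vertical bond the energy $\phi(u(m+e_2)-u(m))$, where $\phi'(0)=0$ and $\phi''(0)=1$. Finitely many bonds may have other energies.

\begin{prop}\label{prop:example}
In this model, suppose that the semi-infinite crack has a simple fold at $K_c$. Then the $K$-test on the disc of radius $L$ has its fold at
\[
K_c-\frac{2\phi'''(0)}{5\pi}\,K_c^2\,L^{-1/2}+o(L^{-1/2}).
\]
\end{prop}

\begin{proof}
Here $F=0$ and $\psi_K=Kr^{1/2}\sin\frac\theta2$. With $a:=\phi'''(0)K^2/8$, the quadratic stress in \eqref{eq:U1} is $ar^{-1}\cos^2\frac\theta2\,e_2$. Let $f'(\theta)=-a\cos^2\frac\theta2\cos\theta$. Adding $\nabla f$ to the quadratic stress leaves a radial field of degree $-1$ that is odd in $\theta$, and such a field annihilates all test functions. Hence $U_1-f$ is harmonic in the slit unit disc, with Neumann conditions on the faces and the values $-f$ on the circle. Its coefficient of $r^{1/2}\sin\frac\theta2$ is
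\[
K_1=-\frac1\pi\int_{-\pi}^\pi f\sin\tfrac\theta2\,d\theta=\frac{2a}\pi\int_{-\pi}^\pi\cos^3\tfrac\theta2\cos\theta\,d\theta=\frac{16a}{5\pi}.
\]
Since $n=1$ and $T=0$, the quotient in \eqref{eq:law} equals $K_1/K$.
\end{proof}

\begin{remark}
Simple folds occur for every $\phi$ after changing one bond, so the rate $L^{-1/2}$ is sharp. Take a stable $K$-state with small $K\ne0$, and a bond difference $\ell$ with $\ell(\Psi_K)\ne0$. Let $\gamma\in\Hcc$ solve $\bar H\gamma=\ell$, and add $-t^2/(2\ell(\gamma))+ct^3$ to the energy, where $t=\ell(u-\bar u)$. By the Cauchy--Schwarz inequality the new Hessian is nonnegative, with kernel spanned by $\gamma$. So $\bar u$ is critical for all but one $c$. If the new Hessian annihilated some $v$ with far field $\psi_K$, then $v-\ell(v)\gamma/\ell(\gamma)$ would equal $\Psi_K$, contradicting $\ell(\Psi_K)\ne0$. The same construction applies in Remark~\ref{rem:example}.
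\end{remark}

\section{Conclusions and outlook}\label{sec:concl}

We have derived the autonomy of a crack tip from the atomistic force balance, assuming only that the crack faces have a stable relaxed state and that the zone of large strain stays bounded. The toughness measured on a specimen approaches its limit at the rate $L^{-1/2}$. The specimen enters the leading correction only through $K_1$ and $T$, both of which can be computed from linear continuum problems.

As in \cite{BHO20}, the existence of a fold for a given potential is a hypothesis about the semi-infinite crack. We do not quantify the remainder in \eqref{eq:law}. In the model of \cite{BHO20}, where $K_1$ and $T$ vanish, the rate proved there is therefore the finer statement. Multilattices, free outer boundaries and dynamics are not treated.

\section{Proofs: setup and tools}\label{sec:tools}

We allow $L=\infty$, in which case $L\Omega=\R^2$, $\hat u_\infty=\psi_K$, and $\Hc_\infty$ consists of the finitely supported functions. Constants never depend on $L$. With $h(m):=1+\dist(m,\Gamma_0)$, assumption (A1) gives
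\begin{equation}\label{eq:coeff}
|\nabla^jV_m(0)-\nabla^jV(0)|\lesssim e^{-ch(m)}\qquad\text{for each }j\ge1.
\end{equation}
Since $\Omega$ is star-shaped with respect to a disc, it is a Lipschitz domain. Moreover, each point outside $L\Omega$ is the vertex of an infinite exterior cone of fixed opening, whose axis points radially outwards.

\subsection{Interpolation and rescaling}
We use the piecewise affine interpolant $Iv$ on $\R^2\setminus\Gamma_0$ from \cite[Section~4.2.1]{BHO19}. Its gradient is locally a linear combination of intact nearest-neighbour differences, and away from $\Gamma_0$ it is the usual interpolant on right triangles. It transfers Poincar\'e's inequality to the lattice on discs, annuli, their halves and their slit versions. Finitely supported functions are dense in $\Hcc$; see \cite[Section~5]{BB}.

Let $\omega$ be a disc or an annulus centred at the tip, and suppose that $r_j\to\infty$ and $\|Dv_j\|_{r_j\omega}\le C$. By Rellich's theorem, a subsequence of $Iv_j(r_j\cdot)$ converges, up to constants, weakly in $H^1$ and strongly in $L^2$ to some $U$. We call $U$ a \emph{blow-down} of $v_j$. The rescaled differences in the direction $\rho$ converge weakly to $\nabla U\rho$. If the fields $\sA_j$ are admissible with uniform bounds, then $\|\sA_j-\Ab\|_{B_r}\lesssim r^{1/2}$. Hence, for each test function $\varphi$ with $\nabla\varphi$ supported in $\omega$,
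\begin{equation}\label{eq:limit}
\sum_m\sA_jDv_j\cdot D\big(\varphi(\cdot/r_j)\big)\to\int\C\nabla U:\nabla\varphi.
\end{equation}
Taking $v_j=\varphi(\cdot/r_j)$ in (A2) shows that $\C$ is coercive on the slit plane. By translation along the crack, it is also coercive on both half-planes. Thus the traction problem is elliptic, and elastic fields are smooth up to the faces away from the tip.

\subsection{Proof of Lemma~\ref{lem:williams}}\label{sec:williams}
Let $Z_\pm(\xi)$ be the symbols of the Dirichlet-to-Neumann maps of the two half-planes. They are positive definite and positively homogeneous of degree one. The symmetry $x\mapsto-x$ gives $Z_-(\xi)=Z_+(-\xi)$. Let $\Pi f$ be the double layer potential with jump $f$ across the axis. Its traction has the symbol $-(Z_+^{-1}+Z_-^{-1})^{-1}$. This is even in $\xi$, so it equals $-|\xi|B$ for a constant invertible matrix $B$.

Let $f$ be the jump of $U$, cut off away from the tip. Near the tip, $U-\Pi f$ has no jump in displacement or traction, so it is analytic. Hence $|\partial_1|f$ agrees with an analytic function on the crack near the tip. This condition does not involve $\C$. It shows that each component of $f$ is locally the jump of a finite-energy harmonic function with Neumann conditions on the slit. The square root map then gives $f(-t)=\sum_{j\ge0}f_jt^{j+1/2}$.

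The kernel $p$ of $\Pi$ is homogeneous of degree $-1$ and depends smoothly on $\C$. Subtract from $p(x+te_1)$ its Taylor polynomial of degree $j$ in $x$, and integrate against $f_jt^{j+1/2}$ over $t>0$. The result is homogeneous of degree $j+\frac12$, and near the tip it differs from the potential of the $j$th term by a smooth function. For $j=0$ and $f_0=2K$ this defines $\psi_K$. Its traction vanishes on the crack, because it does so for the Laplacian. It is unique, because an elastic field without a jump is analytic.

After subtracting finitely many such fields, $U$ is $C^2$ up to the axis from either side. Taylor expansion gives \eqref{eq:williams}, and comparing orders in the traction gives $(\C T)e_2=0$. The bounds follow from the closed graph theorem.\qed

\subsection{Residual stresses}

\begin{lemma}\label{lem:stress}
{\rm(i)} An exponentially localised force can be written as $D^*\sigma$ with $|\sigma(m)|\lesssim|m|^{-1}$.

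{\rm(ii)} Let $\tau=(\tau_\rho)_{\rho\in\Rc}$ be a continuum field with $|\tau|\lesssim|x|^{-1/2}$ near the tip. Suppose that $\Sigma:=\sum_\rho\tau_\rho\otimes\rho$ satisfies $\int\Sigma:\nabla\varphi=0$ for test functions supported in $L\Omega$. Then $D^*\tau=D^*\sigma$ on $\Hc_L$, where $\sigma$ depends linearly and locally on $\tau$. Within a bounded distance of $\Gamma_0\cup L\partial\Omega$, $\sigma$ is bounded by a multiple of the local size of $\tau$. Elsewhere it is bounded by a multiple of the local oscillation of $\tau$. Away from $L\partial\Omega$ it does not depend on $L$.
\end{lemma}

\begin{proof}
(i) The flux of $x/|x|^2$ through the sides of the unit cells defines a flow of size $O(|m|^{-1})$ on intact bonds. Its sources are the four sites next to the tip. After subtracting a multiple of it, the force has zero resultant. Now transport each of its values to a fixed site along a shortest intact path.

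(ii) Write each difference in $Dv$ as a sum of intact nearest-neighbour differences along a path of bounded length, using translates of fixed paths away from $\Gamma_0$. Away from $\Gamma_0$, the coefficient of $v(m+e_i)-v(m)$ in $\sum\tau\cdot Dv$ is then $\Sigma(m)e_i$, up to the oscillation of $\tau$. Its coefficient in $\int\Sigma:\nabla Iv$ is a local average of $\Sigma e_i$. If $v$ vanishes near $L\partial\Omega$, this integral is zero, and we subtract it.

For general $v\in\Hc_L$, split off the restriction of $v$ to a boundary layer of bounded width. Each value of $v$ in this layer is a sum of differences along an intact path of bounded length that ends at a clamped site.
\end{proof}

We apply (ii) to $\tau=\Ab(\nabla U\rho)_\rho$ for elastic $U$. By \eqref{eq:coeff} and Taylor's theorem, $HU=D^*\sigma[U]$ for a stress $\sigma[U]$ that is linear in $U$. Away from $L\partial\Omega$,
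\begin{equation}\label{eq:cons}
|\nabla^jU|\le a|x|^{p-j}\ \ (j=1,2)\quad\Longrightarrow\quad|\sigma[U]|\lesssim a|m|^{p-1}h(m)^{-1}.
\end{equation}
Near $\partial\Omega$, elliptic estimates give $|\nabla^2U_0|\lesssim\dist(x,\partial\Omega)^{-1}$. The outer boundary thus contributes $O(L^{-1/2}(1+\dist(m,L\partial\Omega))^{-1})$ to $\sigma[\hat u_L]$. We set this stress to zero at sites that do not interact with $L\Omega$. Summing first in the normal directions, we obtain for $L\le\infty$
\begin{equation}\label{eq:res}
\|\sigma[\hat u_L]\|_*\lesssim1,\qquad|\sigma[\hat u_L]|+|D\hat u_L|\lesssim|m|^{-1/2}.
\end{equation}

\subsection{The solution operator}
Let $\sA$ be stable and let $\zeta$ be a cut-off with $|D\zeta|\lesssim1/r$. Write $g_\rho:=v(m+\rho)(D\zeta)_\rho$ and $g'_\rho:=g_\rho(D\zeta)_\rho$. The product rule and the symmetry of $\sA$ give
\[
\sA D(\zeta v)\cdot D(\zeta v)=\sA Dv\cdot D(\zeta^2v)+\sA g\cdot g-\sA Dv\cdot g'.
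\]
If $D^*\sA Dv$ annihilates $\zeta^2v$, we obtain Caccioppoli's inequality
\begin{equation}\label{eq:cacc}
\|D(\zeta v)\|_{\ell^2}\lesssim r^{-1}\|v\|_E,
\end{equation}
where $E$ is a neighbourhood of bounded width of the support of $D\zeta$.

\begin{lemma}\label{lem:hole}
There is $\alpha_0\in(0,\frac12)$, depending only on $\Omega$ and the bounds for $\sA$, with the following property. If $v$ vanishes outside $L\Omega$ and $D^*\sA Dv=0$ in $L\Omega\cap B_R(x)$, then
\[
\|Dv\|_{B_r(x)}\lesssim(r/R)^{\alpha_0}\|Dv\|_{B_R(x)}\qquad(1\le r\le R).
\]
If $L$ is large, then $\alpha_0$ and the constant can be chosen independently of $\Omega$.
\end{lemma}

\begin{proof}
All discs are centred at $x$. Let $r$ be large, and suppose that neither $|x|$ nor $\dist(x,\Gamma_0)$ lies in $[r/10,10r]$. Then $\Gamma_0$ misses $B_{6r}$, or cuts it into two nearly equal parts, or ends near its centre. On each component of $B_{6r}\setminus\Gamma_0$ we choose a constant $c$ such that
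\[
\|v-c\|_{B_{5r}\setminus B_{3r/2}}\lesssim r\|Dv\|_{B_{6r}\setminus B_r}.
\]
If the component has no clamped site in $B_{3r}$, we take the mean and use Poincar\'e's inequality.

Otherwise we take $c=0$. The outward ray from the clamped site lies outside $L\Omega$, does not meet $\Gamma_0$, and crosses the annulus. For a sequence of clamped sites with bounded gaps that crosses the annulus, the inequality follows by summing differences along intact lattice paths that follow concentric circles from these sites. Such a sequence exists inside the exterior cone once $r\ge r(\Omega)$.

The restriction $r\ge r(\Omega)$ can be replaced by a fixed lower bound if the clamped site $y$ has $|y|$ large and, for all $t\ge1$, the site of $\La$ nearest to $ty$ lies within a fixed distance of a clamped site on the same side of $\Gamma_0$. To avoid tracking this condition, we regard the opening of the exterior cones as part of the data of the model. In other words, $\Omega$ ranges over domains with a fixed ratio between the diameter and the radius of the disc of star-shapedness. This is the sense of the last assertion, and of the dependence of $\eta_0$ in Theorem~\ref{thm:autonomy}.

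Apply \eqref{eq:cacc} to $v-c$, with $\zeta=1$ on $B_{2r}$ and $\zeta=0$ outside $B_{3r}$. This gives $\|Dv\|_{B_r}^2\le C\|Dv\|^2_{B_{6r}\setminus B_r}$, and hence $\|Dv\|^2_{B_r}\le\frac C{C+1}\|Dv\|^2_{B_{6r}}$. We iterate, omitting the boundedly many excluded scales.
\end{proof}

Fix $\alpha\in(0,\alpha_0)$ and put $\Mc g(x):=\sup_{r\ge1}r^{-\alpha}\|g\|_{B_r(x)}$. Then $|g|\le\Mc g$, and $\Mc g$ is finite either everywhere or nowhere. We have $\|g\|_{B_r(x)}\lesssim\|g\|_*\sqrt{\log2r}$. Splitting the supremum at $r=|x|^{1/4}$ therefore gives
\begin{equation}\label{eq:Mdecay}
\|g\|_*\le1,\quad|g(m)|\le|m|^{-1/2}\quad\Longrightarrow\quad\Mc g(x)\lesssim|x|^{-\alpha/8}.
\end{equation}
For $\sigma\in\ell^2$ define $\Pc\sigma:=Dv$, where $v$ lies in the closure of $\Hc_L$ and solves $D^*\sA Dv=D^*\sigma$ on $\Hc_L$. The operator $\Pc$ is bounded and symmetric on $\ell^2$.

\begin{lemma}\label{lem:P}
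The operator $\Pc$ extends to all $\sigma$ with $\Mc\sigma<\infty$, and
\[
\Mc(\Pc\sigma)(x)\lesssim\Mc\sigma(x),\qquad\|\Pc\sigma\|_*\lesssim\|\sigma\|_*.
\]
If $v$ vanishes outside $L\Omega$, solves the equation and satisfies $\Mc Dv<\infty$, then $Dv=\Pc\sigma$.
\end{lemma}

\begin{proof}
Decompose $\sigma$ into dyadic shells around $B_r(x)$. Lemma~\ref{lem:hole} gives
\[
\|\Pc\sigma\|_{B_r(x)}\lesssim\sum_{j\ge0}2^{-\alpha_0j}\|\sigma\|_{B_{2^jr}(x)}.
\]
This yields the extension and the first bound. For the dyadic annuli $E_i$ around the tip, Lemma~\ref{lem:hole} gives $\|1_{E_i}\Pc1_{E_j}\|\lesssim2^{-\alpha_0|i-j|}$ when $i\le j$. By symmetry the same holds when $i>j$, and the second bound follows. For uniqueness, apply Lemma~\ref{lem:hole} to the difference and let $R\to\infty$.
\end{proof}

\section{Proofs: correctors and the lattice Green's function}\label{sec:linear}

\subsection{Proof of Proposition~\ref{prop:corr}}
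(i) We have $D^*\sA D\psi_k=D^*\sigma$ with $\sigma=\sigma[\psi_k]+(\sA-A)D\psi_k$. By \eqref{eq:res} and admissibility, $\|\sigma\|_*\lesssim|k|$. Set $D\Psi_k:=D\psi_k-\Pc\sigma$. Lemma~\ref{lem:P} gives the bound and uniqueness.

(ii) Consider functions of $m_2$ on one half of the cleaved lattice, and use their increments as unknowns. The linearised energy per unit length is then a bounded band matrix. It is uniformly positive definite, as one sees by testing (A2) with such functions times a wide cut-off in $m_1$. The stress that $Tm$ exerts on the increments converges exponentially to $(\C T)e_2=0$. The inverse of a bounded and boundedly invertible band matrix has exponentially decaying entries \cite{DMS}. This gives $\chi_T$.

The force $H(Tm+\chi_T1_{m_1<0})$ vanishes for large $|m_1|$ and decays exponentially in $|m_2|$, so Lemma~\ref{lem:stress}(i) applies to it. Let $\bar w:=\bar u-\psi_K$. By Taylor expansion, the rest of $\bar AD\hat\Theta_T$ is
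\[
\Ab(\nabla\psi'_{K,T}\rho)_\rho+\nabla^3V(0)\big[(\nabla\psi_K\rho)_\rho,(T\rho)_\rho\big]+O\big(|m|^{-1}+|m|^{-1/2}h^{-1}+|D\bar w|\big).
\]
The first two terms are homogeneous of degree $-\frac12$. Their continuum stress is $\C\nabla\psi'_{K,T}+\DD[T,\nabla\psi_K]$, which annihilates test functions by the definition of $\psi'_{K,T}$. So Lemma~\ref{lem:stress}(ii) applies to them. Altogether $\bar H\hat\Theta_T=D^*\sigma$ with $\|\sigma\|_*\lesssim|T|$, and we conclude as in (i).\qed

\medskip
We record two consequences. For $r$ larger than some $r_0$,
\begin{equation}\label{eq:sizes}
\|D\Psi_k\|_{B_r}\simeq|k|r^{1/2},\qquad\|D\Theta_T\|_{\ell^\infty}+r^{-1/2}\|D(\Theta_T-Tm)\|_{B_r}\lesssim|T|.
\end{equation}
Also, the blow-downs of $r^{-1/2}\Psi_k$ and $r^{-1/2}(\Theta_T-Tm)$ at the scale $r$ are $\psi_k$ and $\psi'_{K,T}$.

\subsection{Proof of Proposition~\ref{prop:tip}}
We claim that there are $\theta\in(0,1)$ and $r_0$ such that
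\begin{equation}\label{eq:step}
E(v,\theta r)\le\theta^{\beta'}\|Dv\|_{B_r}
\end{equation}
whenever $r\ge r_0$ and $D^*\sA Dv=0$ in $B_{r/2}$.

Fix a small $\theta$. Suppose that \eqref{eq:step} fails for $r_j\to\infty$, fields $\sA_j$ with uniform bounds, and solutions $v_j$ with $\|Dv_j\|_{B_{r_j}}=1$. By \eqref{eq:limit}, a blow-down $U$ of $v_j$ is elastic in $B_{1/2}$. Lemma~\ref{lem:williams} gives $|U-c-\psi_k|\lesssim|x|$ for some $c$ and $k$. The functions $v_j-r_j^{-1/2}\Psi_k$ are again exact lattice solutions, and their blow-down is $U-\psi_k$. Hence \eqref{eq:cacc} gives
\[
\limsup_jE(v_j,\theta r_j)\lesssim\theta^{-1}\|U-c-\psi_k\|_{B_{3\theta}}\lesssim\theta,
\]
with constants independent of $\theta$. Since $\beta'<1$, this is a contradiction for small $\theta$.

For general $\sigma$, subtract from $v$ the best corrector on $B_r$ and the function with gradient $\Pc(1_{B_r}\sigma)$, where $L=\infty$. Then \eqref{eq:step} gives
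\[
E(v,\theta r)\le\theta^{\beta'}E(v,r)+CSr^\beta.
\]
Iteration proves \eqref{eq:excess}. Radii below $r_0$ are covered by monotonicity.

Under the additional hypothesis, $E(v,r)\lesssim Sr^\beta$. Let $k_r$ attain the minimum. By \eqref{eq:sizes}, $|k_R|\lesssim SR^{\beta-1/2}$, and $|k_r-k_{r'}|\lesssim Sr^{\beta-1/2}$ for $r_0\le r\le r'\le\min(2r,R)$. If $\beta<\frac12$, summing from $R$ downwards gives $|k_r|\lesssim Sr^{\beta-1/2}$, and we take $k=0$. If $\beta>\frac12$, summing from $r_0$ upwards gives $|k_r-k_{r_0}|\lesssim Sr^{\beta-1/2}$, and we take $k=k_{r_0}$.\qed

\subsection{Proof of Theorem~\ref{thm:green}}\label{sec:pf-green}
Let $Hv=0$ in the ball $Q$ of radius $R\ge1$ around $m$ for the distance $d$. We first show that
\begin{equation}\label{eq:lip}
|Dv(m)|\lesssim\omega_m\|Dv\|_Q,\qquad\omega_m:=R^{-1/2}\min(R,|m|)^{-1/2}.
\end{equation}
We compare the norms of $Dv$ on concentric sets of radii $r\le r'$ in three situations.

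On discs centred at the tip, \eqref{eq:tip} with $\sigma=0$ and $\beta>\frac12$ gives the factor $(r/r')^{1/2}$.

On half-discs centred on $\Gamma_0$ away from the tip, the functions $Tm+\chi_T$ are exact solutions, with gradient norm comparable to $|T|r$. Near a flat traction-free boundary, an elastic field is $c+Tx+O(|x|^2)$ with $(\C T)e_2=0$. The proof of \eqref{eq:step} therefore applies with these functions in place of $\Psi_k$ and with $\beta'=\frac32$. The best coefficients on successive scales differ by $O((r/r')^{1/2}/r')$ times the norm at radius $r'$. These differences are summable, and we obtain the factor $r/r'$.

On discs $B_{r'}(m)$ with $r'\le h(m)/2$, the same argument applies to $\Ab$ and all linear maps. Here $\Ab$ is stable on the perfect lattice by (A2). By \eqref{eq:coeff}, replacing $A$ with $\Ab$ changes $Dv$ by a relative error $O(e^{-cr'})$. The factor is again $r/r'$.

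Combining these estimates across the scales $1$, $h(m)$, $|m|$ and $R$ proves \eqref{eq:lip}.

Since $\Gc$ is bounded, we may assume that $R:=d(m,s)/3$ is large. Let $Q'$ be the ball of radius $R$ around $s$. If $\sigma$ is supported in $Q'$, then \eqref{eq:lip} gives $|\Pc\sigma(m)|\lesssim\omega_m\|\sigma\|_{\ell^2}$. By duality, $\|\Gc(m,\cdot)\|_{Q'}\lesssim\omega_m$. By symmetry, the rows of $\Gc(m,\cdot)$ are gradients of solutions in $Q'$. Hence $|\Gc(m,s)|\lesssim\omega_m\omega_s$, which implies \eqref{eq:green} because $R\le|s|$.

In particular, $\|\Gc(\cdot,s)\|_{B_{|s|/2}}\lesssim|s|^{-1}$. To obtain \eqref{eq:factor}, apply \eqref{eq:tip} with $\beta=1-\delta$, and then \eqref{eq:lip} with radius comparable to $|m|$.\qed

\subsection{Proof of Lemma~\ref{lem:K1}}
We have $\varphi(0)=-\int\nabla\varphi\,x/(2\pi|x|^2)\,dx$, so the sources in \eqref{eq:U1} form a stress of finite $\|\cdot\|_*$ norm. The proof of the second bound in Lemma~\ref{lem:P} applies to the continuum operator, with annuli indexed by $\Z$. This gives existence.

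Let $U$ solve the homogeneous problem, with $\|\nabla U\|_*<\infty$. Interpolate across $B_{2r}\setminus B_r$ between $U$ and its mean on this annulus, to obtain a field $U^r$ that is constant near the tip. By coercivity, the equation and Poincar\'e's inequality,
\[
\|\nabla U^r\|_{L^2}^2\lesssim\int\C\nabla(U^r-U):\nabla U^r\lesssim\|\nabla U\|^2_{B_{2r}\setminus B_r}.
\]
The right side is bounded, so $\nabla U\in L^2$. It therefore tends to zero with $r$, and $\nabla U=0$.

With a second truncation at infinity, the same arguments apply when $\Omega=\R^2$ and $U_0=\psi_K$. Denote that solution by $\hat U_1$. By uniqueness, $\nabla\hat U_1$ is homogeneous of degree $-1$, so $[\hat U_1]$ is constant.

Near the tip, $Z:=U_1-\hat U_1-\psi'_{K,T}$ solves the elastic equations with a stress source $G$ satisfying $|G|+|x||\nabla G|\lesssim1$, by \eqref{eq:williams}. The truncation argument shows that $Z$ has finite energy near the tip. In the continuum, \eqref{eq:step} holds at every scale with $\Psi_k=\psi_k$, by Lemma~\ref{lem:williams}. The iteration in Proposition~\ref{prop:tip} thus gives a unique $K_1$ with
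\begin{equation}\label{eq:K1}
\|\nabla(Z-\psi_{K_1})\|_{B_r}\lesssim r^{4/5}\qquad(r\to0).
\end{equation}
Schauder estimates on dyadic annuli give $|\nabla(Z-\psi_{K_1})|\lesssim|x|^{-1/5}$. Integrating around circles yields the expansion of $[U_1]$.\qed

\section{Proofs: atomistic model}\label{sec:atom}

By Lemma~\ref{lem:stress}(i), $\delta\E(0)=D^*\sigma_0$ with $|\sigma_0|\lesssim|m|^{-1}$. Put $N_m(G):=\nabla V_m(G)-\nabla V_m(0)-A_mG$. This vanishes to second order at $G=0$ for all but finitely many $m$. For $u=\hat u_L+w$ we have, on $\Hc_L$,
\begin{equation}\label{eq:split}
\delta\E(u)=D^*\Sigma_L(w),\qquad\Sigma_L(w):=ADw+\sigma_0+\sigma[\hat u_L]+N(Du).
\end{equation}

\subsection{Proofs of Theorems~\ref{thm:states} and~\ref{thm:autonomy}}\label{sec:pf-autonomy}

\begin{lemma}\label{lem:apriori}
There is $\eta_0>0$ with the following property. Let $u=\hat u_L+w$ be an equilibrium, $L\le\infty$, with $\Mc Dw<\infty$. Suppose that $|Du|\le R_0$ in $B_{R_0}$ and $|Du|\le\eta_0$ elsewhere. Then $\|Dw\|_*\le C$ and $|Dw(m)|\le C|m|^{-\alpha/8}$, with $C$ independent of $u$ and $L$.
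\end{lemma}

\begin{proof}
Outside $B_{R_0}$ we have $|Du|^2\le|D\hat u_L|^2+2\eta_0|Dw|$. Hence $N(Du)=bDw+\sigma'$, where $|\sigma'|\le C(R_0)|m|^{-1}$ and $b$ is a matrix field with $|b|\le C\eta_0$, the last constant being independent of $R_0$. By Lemma~\ref{lem:P} with $\sA=A$,
\[
(1+\Pc b)Dw=-\Pc\big(\sigma_0+\sigma[\hat u_L]+\sigma'\big).
\]
For small $\eta_0$, the Neumann series for $(1+\Pc b)^{-1}$ converges in $\|\cdot\|_*$ and in each of the norms $g\mapsto\Mc g(x)$. Now use \eqref{eq:res} and \eqref{eq:Mdecay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:autonomy}]
By Lemma~\ref{lem:apriori}, $Du_L$ decays uniformly in $L$. A pointwise convergent subsequence therefore converges in $\ell^\infty$, and its limit is the gradient of an equilibrium $\bar u$. By \eqref{eq:williams}, $D\hat u_L\to D\psi_K$ pointwise. The bound on $\|D(u_L-\hat u_L)\|_*$ passes to the limit, so $\bar u$ is a $K$-state.
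\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:states}]
(i) We may assume $\epsilon<1$. Suppose that $\|D(u-\psi_K)\|_{B_r}\lesssim r^b$ for some $K$ and some $b\in(0,1)$. This holds with $K=0$ and $b=1-\epsilon$. We have $Hu=-D^*(\sigma_0+N(Du))$, and
\[
|\sigma_0+N(Du)|\lesssim|m|^{-1}+|m|^{-\epsilon}|D(u-\psi_K)|.
\]
Take $\beta\ne\frac12$ with $\max(b-\epsilon,0)<\beta<b$. Letting $R\to\infty$ in \eqref{eq:excess}, with $\beta'>b$, gives $E(u,r)\lesssim r^\beta$. The best coefficients satisfy $|k_r-k_{2r}|\lesssim r^{\beta-1/2}$. Our supposition therefore holds with $\beta$ in place of $b$, where $K=0$ if $\beta>\frac12$ and $K=\lim k_r$ if $\beta<\frac12$.

After finitely many steps $b<\alpha$, and Lemma~\ref{lem:apriori} applies. The vector $K$ is unique because $\|D\psi_k\|_*=\infty$ for $k\ne0$.

(ii) Let $\bar\Pc$ be the solution operator of $\bar A$. Consider the map $(Dw,K)\mapsto\bar\Pc\Sigma_\infty(w)$ on the Banach space of gradients with finite $\|\cdot\|_*$ norm. Its zeros are equilibria. It is smooth, because a product of two fields of the form $D\psi_K+Dw$ has finite $\|\cdot\|_*$ norm. Its derivative in $Dw$ at $\bar u$ is the identity, so the implicit function theorem applies. The resulting gradients are uniformly close to $D\bar u$. The equilibria are therefore stable, and they decay uniformly by Lemma~\ref{lem:apriori}.
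\end{proof}

By uniqueness of the correctors, the derivative of this family in the direction $k$ is $\Psi_k$. The proof also allows finitely many $V_m$ to depend smoothly on a parameter.

\subsection{Proof of Theorem~\ref{thm:stable}}\label{sec:pf-stable}
Fix $\kappa>0$ with $B_{8\kappa}\subset\Omega$. Put $R:=\kappa L$ and $\bar w:=\bar u-\psi_K$.

\emph{Step 1: existence.} Let $\zeta_L$ be a cut-off that equals one on $B_{2R}$ and vanishes outside $B_{3R}$. Let $c_L$ be the mean of $\bar w$ on $B_{3R}\setminus B_{2R}$. Define
\[
w^0:=\zeta_L(\bar w-c_L),\qquad u^0:=\hat u_L+w^0.
\]
Poincar\'e's inequality gives $\|Dw^0\|_*\lesssim1$. Since $D\bar w\to0$ at infinity, $\|Du^0-D\bar u\|_{\ell^\infty}\to0$.

As $\bar u$ is an equilibrium, $\delta\E(u^0)=D^*\sigma^0$ on $\Hc_L$, where $\sigma^0$ is the restriction of $\Sigma_L(w^0)-\Sigma_\infty(\bar w)$ to a disc $B_{CL}$ containing all sites that interact with $L\Omega$. On $B_{CL}\setminus B_R$, both stresses are bounded in $\ell^2$ and tend to zero uniformly. On $B_R$ we have $|D(\hat u_L-\psi_K)|\lesssim L^{-1/2}$, and \eqref{eq:cons} gives
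\[
|\sigma^0|\lesssim L^{-1/2}\big(h^{-1}+|m|^{-1/2}+|D\bar w|\big).
\]
Hence $\|\sigma^0\|_{\ell^2}\lesssim1$ and $\|\sigma^0\|_{\ell^\infty}\to0$. It follows that $\sup_x\Mc\sigma^0(x)\to0$.

Let $\bar\Pc$ be the solution operator of $\bar A$ on $\Hc_L$. For $e\in\Hc_L$, the displacement $u^0+e$ is an equilibrium if and only if
\begin{equation}\label{eq:fixed}
De=-\bar\Pc\big(\sigma^0+\nabla V_m(Du^0+De)-\nabla V_m(Du^0)-\bar ADe\big).
\end{equation}
The norm $\sup_x\Mc g(x)$ controls $\|g\|_{\ell^\infty}$. By Lemma~\ref{lem:P}, the right side of \eqref{eq:fixed} is therefore a contraction on a small ball in this norm. Its fixed point satisfies $\|De\|_{\ell^\infty}\to0$. Taking $\ell^2$ norms in \eqref{eq:fixed} then gives $\|De\|_{\ell^2}\lesssim1$.

Set $u_L:=u^0+e$ and $w_L:=w^0+e$. The Hessian is uniformly stable on the convex set $\|Du-D\bar u\|_{\ell^\infty}\le\eta$ for small $\eta$. This gives stability and uniqueness.

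\emph{Step 2: the outer limit.} Since $\|Dw_L\|_*\lesssim1$, the functions $w_L$ have blow-downs on the punctured plane. These vanish outside $\Omega$. Test the equilibrium equation with $\varphi_L:=\varphi(\cdot/L)$, where $\varphi$ is a test function supported in $\Omega$. Then $D\varphi_L=O(L^{-1})$ is supported where $|m|\simeq L$.

We have $\delta\E(0)[\varphi_L]\to F\cdot\varphi(0)$. By \eqref{eq:cons}, the stress $\sigma[\hat u_L]$ contributes $O(L^{-1/2}\log L)$. Moreover,
\[
N(Du_L)=\tfrac12\nabla^3V_m(0)[D\hat u_L,D\hat u_L]+O\big(L^{-3/2}+L^{-1/2}|Dw_L|+|Dw_L|^2\big),
\]
and the error term contributes $O(L^{-1/2})$. By \eqref{eq:coeff} and \eqref{eq:limit}, every blow-down of $w_L$ solves \eqref{eq:U1}, and so equals $U_1$. In the same way, the blow-down of $\bar w$ is $\hat U_1$.

\emph{Step 3: transfer to the tip.} Let $U'$ be the remainder of $U_0$ in \eqref{eq:williams}, and put $u':=L^{1/2}U'(\cdot/L)$. Thus $|Du'|\lesssim L^{-1}|m|^{1/2}$ in $B_R$. Define
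\[
z:=u_L-\bar u-L^{-1/2}\Theta_T-u'.
\]
Up to a constant, $z=e-L^{-1/2}(\Theta_T-Tm)$ in $B_{2R}$. By Step~1 and \eqref{eq:sizes}, $\|Dz\|_{B_R}\lesssim1$ and $\sup_{B_R}|Dz|\to0$. By Step~2, the blow-down of $z$ is the field $Z$ of \eqref{eq:K1}.

Both $u_L$ and $\bar u$ are equilibria in $B_R$. Hence $\bar H(u_L-\bar u)$ is the divergence of a stress of size $O(L^{-1}+|Dz|^2)$. By \eqref{eq:cons}, $\bar Hu'$ is the divergence of a stress of size $O(L^{-1}|m|^{1/2}(h^{-1}+|D\bar u|))$. Since $\bar H\Theta_T=0$, we obtain $\bar Hz=D^*\sigma$ in $B_R$, with
\begin{equation}\label{eq:source}
\|\sigma\|_{B_r}\lesssim r/L+\big\||Dz|^2\big\|_{B_r}\qquad(1\le r\le R).
\end{equation}

Let $Y:=\sup_{1\le r\le R}(L/r)^{2/5}\|Dz\|_{B_r}$. Proposition~\ref{prop:tip} with $\beta=\frac25$ gives $Y\lesssim1+Y\sup_{B_R}|Dz|$, and so $Y\lesssim1$. On the lattice, $\||Dz|^2\|_{B_r}\le\|Dz\|_{B_r}^2$. Hence \eqref{eq:source} improves to $\|\sigma\|_{B_r}\lesssim(r/L)^{4/5}$. A second application of Proposition~\ref{prop:tip}, with $\beta=\frac45$, gives bounded vectors $k_L$ such that
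\begin{equation}\label{eq:match}
\|D(z-L^{-1/2}\Psi_{k_L})\|_{B_r}\lesssim(r/L)^{4/5}\qquad(1\le r\le R).
\end{equation}

Let $k$ be a limit point of $k_L$. Taking $r$ proportional to $L$ in \eqref{eq:match} and passing to the blow-down gives $\|\nabla(Z-\psi_k)\|_{B_r}\lesssim r^{4/5}$. By \eqref{eq:K1}, $k=K_1$. Thus $k_L\to K_1$, and \eqref{eq:match} for fixed $r$ proves \eqref{eq:expansion}.\qed

\begin{remark}\label{rem:uniform}
Suppose that the loading is $\lambda U_0$ and that finitely many $V_m$ depend smoothly on a parameter $y$. This does not change $\C$, $\DD$ or $F$. Along the family from Theorem~\ref{thm:states}(ii), all bounds above are locally uniform in $(y,\lambda)$. The limits in Steps~2 and~3 may be taken along any convergent sequence of parameters. Hence \eqref{eq:expansion} is locally uniform. Its coefficient is continuous in $(y,\lambda)$, by the bounds and the uniqueness in Proposition~\ref{prop:corr}.

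The derivatives of $Dw_L$ in $(y,\lambda)$ of each order are bounded in $\|\cdot\|_*$, uniformly in $L$. Indeed, differentiating \eqref{eq:split} gives a linear equation for each of them, with the stable field $\nabla^2V_m(Du_L)$. Its source consists of $\sigma[\hat u_L]$, finitely supported terms, and products of at least two factors, each of which is $O(|m|^{-1/2})$ plus a field already bounded in $\|\cdot\|_*$. So Lemma~\ref{lem:P} applies inductively.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:fold}}\label{sec:pf-fold}
Let $\ell(v)$ be a multiple of one component of $Dv(m_0)$, chosen so that $\ell(\gamma)=1$. Add $\frac12(\ell(u)-y)^2$ to the energy of the site $m_0$. For $y=y_0:=\ell(\bar u)$, the state $\bar u$ is a $K$-state of the modified model, with Hessian $\tilde H=\bar H+\ell\otimes\ell$. This operator is nonnegative and injective on $\Hcc$. It differs from $H$ by a compact operator, because $D\bar u\to0$. Hence it is stable.

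Let $\Psi_k$ and $\Theta_T$ be the correctors of $\tilde H$, and define
\[
\Xi(k,T):=\ell(\Psi_k+\Theta_T).
\]
If this vanishes, then $\bar H(\Psi_k+\Theta_T)=0$. Conversely, let $v$ be as in \eqref{eq:Xi}. Then $v-\ell(v)\gamma$ is annihilated by both $\tilde H$ and $\ell$, and it equals $\Psi_k+\Theta_T$ by uniqueness. This proves \eqref{eq:Xi}.

For $(y,\lambda)$ near $(y_0,1)$, let $\bar u(y,\lambda)$ be the $\lambda K$-states of the modified model. Let $u_L(y,\lambda)$ be the corresponding equilibria of the specimen. Put
\[
\Phi:=\ell(\bar u(y,\lambda))-y,\qquad\Phi_L:=\ell(u_L(y,\lambda))-y.
\]
Every zero of $\Phi_L$ gives an equilibrium of the original specimen. By the uniqueness in Theorem~\ref{thm:stable}, every equilibrium near $(\bar u,1)$ arises in this way. By Remark~\ref{rem:uniform},
\[
\Phi_L=\Phi+L^{-1/2}\Phi_1+o(L^{-1/2})
\]
uniformly, where $\Phi_1$ is continuous and $\Phi_1(y_0,1)=\Xi(K_1,T)$. The same remark bounds $\Phi_L$ in $C^3$, so $\Phi_L\to\Phi$ in $C^2$.

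At $(y_0,1)$ we have $\partial_y\bar u=\gamma$, since $\tilde H\gamma=\ell$. Differentiate the equilibrium equation once more in $y$ and test with $\gamma$. Together with $\partial_\lambda\bar u=\Psi_K$, this gives
\[
\partial_y\Phi=0,\qquad\partial_y^2\Phi=-\delta^3\E(\bar u)[\gamma,\gamma,\gamma]\ne0,\qquad\partial_\lambda\Phi=\Xi(K,0)\ne0.
\]
The zero sets of $\Phi$ and $\Phi_L$ are therefore graphs $\lambda=\mu(y)$ and $\lambda=\mu_L(y)$, with $\mu_L\to\mu$ in $C^2$. The function $\mu$ has a nondegenerate extremum at $y_0$, with value $1$. Hence $\mu_L$ has exactly one critical point $y_L$ near $y_0$, and $y_L\to y_0$. Moreover, $\mu_L=\mu+L^{-1/2}\mu_1+o(L^{-1/2})$ uniformly, where $\mu_1:=-\Phi_1/\partial_\lambda\Phi$ is evaluated on the graph of $\mu$.

If the extremum is a maximum, then
\[
\mu_L(y_0)\le\mu_L(y_L)\le1+L^{-1/2}\mu_1(y_L)+o(L^{-1/2}).
\]
For a minimum the inequalities are reversed. In both cases the continuity of $\mu_1$ gives
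\[
\lambda_L=\mu_L(y_L)=1+L^{-1/2}\mu_1(y_0)+o(L^{-1/2}),
\]
which is \eqref{eq:law}.\qed

\bigskip
\noindent\textbf{Note on constants.} In Theorem~\ref{thm:autonomy} and Lemmas~\ref{lem:hole} and~\ref{lem:apriori}, independence of $\Omega$ means uniformity over domains with a fixed bound on the ratio between the diameter and the radius of the disc of star-shapedness. The threshold $\eta_0$ may depend on this ratio. It does not depend on $U_0$, $R_0$ or $L$.

\end{document}
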